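# A last-visit proof of the existence of random attractors for singular SPDE

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gess proved that a monotone stochastic evolution equation with coercivity exponent $1<\alpha<2$, a compact Gelfand triple and additive noise has a random attractor. We give a short proof of the full theorem, including measurability and stationarity. One energy inequality, applied at the last time a solution visits a shrinking ball of $V$, gives absorption and compactness together. No ODE comparison, Aubin–Lions lemma or abstract existence theorem for attractors is used.

## 1. The theorem

Let $V\subset H\subset V^*$ be a Gelfand triple in which $H$ is a separable Hilbert space and $V$ is a reflexive Banach space, densely and **compactly** embedded in $H$. Then $V$ and $V^*$ are separable. The norms of $V,H,V^*$ are written $\|\cdot\|$, $|\cdot|$, $\|\cdot\|_*$. After rescaling the first, we assume $|v|\le\|v\|$. We put $\|x\|=\infty$ for $x\in H\setminus V$. Fix
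$$1<\alpha<2,\qquad \alpha'=\frac{\alpha}{\alpha-1},\qquad \gamma=\frac1{2-\alpha},\qquad\text{so that}\quad \alpha\gamma+1=2\gamma .$$
The symbol $o(\cdot)$ always refers to time tending to $-\infty$.

Let $(\Omega,\mathcal F,\mathbb P,(\theta_t)_{t\in\mathbb R})$ be a metric dynamical system. We study
$$dX_t=A(t,X_t;\omega)\,dt+dN_t(\omega).$$

**The drift.** For each $\omega$, the map $A=A(\cdot,\cdot;\omega):\mathbb R\times V\to V^*$ is Borel. There are constants $c,C>0$ and a function $0\le f\in L^1_{\rm loc}(\mathbb R)$, all depending on $\omega$ in an arbitrary way, such that for $t\in\mathbb R$ and $u,v,w\in V$:

- **(A1)** $\lambda\mapsto\langle A(t,u+\lambda v),w\rangle$ is continuous;
- **(A2)** $2\langle A(t,u)-A(t,v),u-v\rangle\le C|u-v|^2$;
- **(A3)** $2\langle A(t,u),u\rangle\le-c\|u\|^\alpha+f(t)$;
- **(A4)** $\|A(t,u)\|_*^{\alpha'}\le C\|u\|^\alpha+f(t)$;
- **(F)** $\int_s^0f(r)\,dr=o(|s|^{2\gamma})$.

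We call $A$ *measurable* if it is $\mathcal B(\mathbb R)\otimes\mathcal B(V)\otimes\mathcal F$-measurable. We call it *strictly stationary* if $A(t,v;\omega)=A(0,v;\theta_t\omega)$ identically.

**The noise.** $N$ is a $V$-valued stochastic process such that:

- **(S1)** $N_t(\omega)-N_s(\omega)=N_{t-s}(\theta_s\omega)-N_0(\theta_s\omega)$ for all $s,t,\omega$;
- **(S2)** all paths are càdlàg in $V$;
- **(S3)** $\Omega_0:=\{\omega:\|N_s(\omega)\|=o(|s|^\gamma)\}$ has probability one.

The set $\Omega_0$ belongs to $\mathcal F$, since by (S2) its defining condition can be tested at rational times. By (S1) it is $\theta$-invariant.

**The flow.** Fix $\omega$. A *solution* on $I=[s,\infty)$ or $I=\mathbb R$ is a function $Z\in C(I;H)\cap L^\alpha_{\rm loc}(I;V)$ satisfying
$$Z'_t=A(t,Z_t+N_t)\quad\text{in }V^*. \tag{1}$$
We call $X=Z+N$ a *trajectory*. Both are *complete* if $I=\mathbb R$. As recalled in Section 3, there is exactly one solution $Z_t=U(t,s)x$ on $[s,\infty)$ with $Z_s=x\in H$. The stochastic flow is
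$$S(t,s;\omega)x=U(t,s)(x-N_s)+N_t .$$

A family of sets $D(s)\subset H$ is *tempered* if $\sup_{x\in D(s)}|x|=o(|s|^\gamma)$. We use the same word for $H$-valued functions. On $\Omega_0$, $X$ is tempered if and only if $Z$ is.

**Theorem.** *Put $\mathcal A(t,\omega)=\{0\}$ for $\omega\notin\Omega_0$, and*
$$\mathcal A(t,\omega)=\{X_t:\ X\text{ is a tempered complete trajectory for }\omega\}\qquad\text{for }\omega\in\Omega_0.$$

**(a)** *Let $\omega\in\Omega_0$. The sets $\mathcal A(t,\omega)$ are nonempty and compact, form a tempered family, and satisfy $S(t,s;\omega)\mathcal A(s,\omega)=\mathcal A(t,\omega)$ for $s\le t$. For every tempered family $D$ and every $t$,*
$$\lim_{s\to-\infty}\ \sup_{x\in D(s)}\operatorname{dist}\big(S(t,s;\omega)x,\mathcal A(t,\omega)\big)=0 .$$

**(b)** *If $A$ is measurable, then $\omega\mapsto\operatorname{dist}(x,\mathcal A(t,\omega))$ is $\mathcal F$-measurable for all $x\in H$ and $t\in\mathbb R$.*

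**(c)** *If $A$ is strictly stationary, then $\mathcal A(t,\omega)=\mathcal A(0,\theta_t\omega)$ for all $t$ and $\omega$.*

This contains the main theorem of Gess [G, Section 3.1 of the arXiv version, "Existence of Random Attractors"]. His hypotheses are those above, except that $f$ is assumed càdlàg and $o(|s|^{\alpha\gamma})$, which implies (F). He draws two conclusions.

1. There is an attractor $\mathcal A^\alpha\in\mathcal D^\alpha$ for the class $\mathcal D^\alpha$ of families that are tempered for every $\omega$. It is measurable if $A$ and $f$ are.
2. If $A$ is strictly stationary, there is a strictly stationary attractor $\mathcal A^b$ for the deterministic bounded sets. It is measurable if $A$ is.

Bounded sets are tempered, so both conclusions hold with $\mathcal A^\alpha=\mathcal A^b=\mathcal A$. The separate results of [G] on one-point attractors and on multiplicative noise are not treated here.

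## 2. Previous work and what is new

Random attractors go back to Crauel–Flandoli [CF] and Schmalfuß [S]. Gess, Liu and Röckner [GLR] treated monotone equations with $\alpha\ge2$ under an extra regularity assumption. The singular case $1<\alpha<2$ is due to Gess [G], and I know of no other proof of it. The later results [GLS, CG] concern $\alpha\ge 2$ and keep his scheme: prove bounded absorption, prove compactness of the flow, and apply an abstract theorem.

What is new here is the proof, mainly Lemma 2, which merges the first two steps.

| Task | In [G] | Here |
|---|---|---|
| Absorption | A comparison lemma and a multi-step a priori bound for $y'\le-hy^{\alpha/2}+p$ | The single estimate (5) |
| Compactness | A bound on $Z'$ and the Aubin–Lions lemma | A continuous image of a compact set |
| Attractor | A general theorem on $\Omega$-limit sets | One diagonal argument |
| Measurability | A measurable absorbing radius and right lower semicontinuous families | Formula (6) |
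| Stationarity | A second attractor | The same attractor |

The proof also shows that measurability of $f$ is unnecessary and that the integrated bound (F) suffices.

Several ingredients are borrowed. Subtracting the noise, and the case $v=0$ of (3) below, are standard [CF, GLR]. Restarting a solution at a well-chosen intermediate time also occurs in [G], whose compactness argument follows [CCD]. The description of attractors by complete trajectories is classical [CV, W]. Lemma 4 uses Minty's test-function idea [M].

We quote only two textbook facts, both also used in [G]. Let
$$W=W(s,t)=\{w\in L^\alpha(s,t;V):\ w'\in L^{\alpha'}(s,t;V^*)\},$$
a separable Banach space with its natural norm.

**(I) Chain rule** [Z, Proposition 23.23]. The space $W$ embeds continuously in $C([s,t];H)$. For $w\in W$, the function $|w|^2$ is absolutely continuous, with derivative $2\langle w',w\rangle$.

**(II) Deterministic well-posedness** [PR, Theorem 4.2.4, with zero noise]. Let $B:[s,t]\times V\to V^*$ be Borel and satisfy (A1)–(A4) with an integrable $f$. For each $x\in H$ there is exactly one $Z\in W$ with $Z'=B(\cdot,Z)$ and $Z_s=x$.

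## 3. The energy inequality

Fix $\omega$. By Young's inequality and (A4), there is a constant $L_0$ such that, for $u,w\in V$,
$$2|\langle A(t,u),w\rangle|\le\frac c2\|u\|^\alpha+\frac{c}{2C}f(t)+L_0\|w\|^\alpha .$$
Add (A3) and use $\|u\|^\alpha\ge\frac12\|u-w\|^\alpha-\|w\|^\alpha$. With $\kappa=c/4$ and some constant $L$, this gives
$$2\langle A(t,u),u-w\rangle\le-\kappa\|u-w\|^\alpha+L\big(f(t)+\|w\|^\alpha\big). \tag{2}$$

Taking $w=N_t$ shows that $B(t,z)=A(t,z+N_t)$ satisfies (A3), with different $c$ and $f$. It also inherits (A1), (A2) and (A4), because $N$ is locally bounded in $V$. Thus (II) defines $U$, and uniqueness gives $U(t,s)=U(t,r)U(r,s)$ for $s\le r\le t$.

Let $Z$ be a solution and let $v\in V$. Apply (I) to $Z-v$, and use (2) with $u=Z_r+N_r$ and $w=v+N_r$. We obtain
$$|Z_t-v|^2+\kappa\int_s^t\|Z_r-v\|^\alpha\,dr\le|Z_s-v|^2+\int_s^tg_v(r)\,dr, \tag{3}$$
where $g_v=L(f+\|v+N\|^\alpha)$ is nonnegative and locally integrable. Also, (I) and (A2) give
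$$|U(t,s)x-U(t,s)y|^2\le e^{C(t-s)}|x-y|^2. \tag{4}$$

**Lemma 1.** *For fixed $t$, the map $(r,x)\mapsto U(t,r)x$ is continuous from $(-\infty,t]\times H$ to $H$.*

*Proof.* Let $v\in V$ and $r\le r'\le t$. Use (4), and then (3) for the solution starting at $v$ at time $r$:
$$|U(t,r)v-U(t,r')v|^2\le e^{C(t-r')}|U(r',r)v-v|^2\le e^{C(t-r')}\int_r^{r'}g_v .$$
So $r\mapsto U(t,r)v$ is continuous. The claim follows because $V$ is dense in $H$ and the maps $U(t,r)$ are Lipschitz, locally uniformly in $r$. ∎

## 4. The last visit

In this section $\omega\in\Omega_0$. Since $\alpha\gamma+1=2\gamma$, conditions (F) and (S3) give
$$G(s):=\int_s^0g_0(r)\,dr=o(|s|^{2\gamma}).$$
Call $\varepsilon>0$ *small* if $2\varepsilon^2<2^{-2\gamma}\kappa\,\varepsilon^\alpha$. Because $\alpha<2$, this holds for all $\varepsilon$ close to $0$. For each small $\varepsilon$, choose $T_\varepsilon<0$ such that
$$G(s)\le\varepsilon^2|s|^{2\gamma}\qquad\text{for all }s\le T_\varepsilon .$$

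**Lemma 2.** *Let $\varepsilon$ be small and $t\le T_\varepsilon$. There is a compact set $K_\varepsilon(t)\subset\{x\in H:|x|\le2\varepsilon|2t|^\gamma\}$ with the following property. If a solution satisfies $|Z_s|\le\varepsilon|s|^\gamma$ at some time $s\le2t$, then $Z_t\in K_\varepsilon(t)$.*

*Proof.* Let $\Gamma$ be the closure in $H$ of $\{v:\|v\|\le\varepsilon|2t|^\gamma\}$. This set is compact, so by Lemma 1
$$K_\varepsilon(t)=\{U(t,r)x:\ r\in[2t,t],\ x\in \Gamma\}$$
is compact. By (3) with $v=0$, its points have squared norm at most $\varepsilon^2|2t|^{2\gamma}+G(2t)\le2\varepsilon^2|2t|^{2\gamma}$.

Call $r\in[s,t]$ a *visit* if $\|Z_r\|\le\varepsilon|r|^\gamma$. Let $a$ be the supremum of the visits, or $a=s$ if there are none. In both cases $|Z_a|\le\varepsilon|a|^\gamma$, since $|\cdot|\le\|\cdot\|$ and $Z$ is continuous in $H$.

Suppose $a\le2t$. Then $(a,a/2]$ lies in $[s,t]$ and contains no visit, so $\|Z_r\|\ge\varepsilon|a/2|^\gamma$ on this interval. By (3) with $v=0$,
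$$2^{-2\gamma}\kappa\,\varepsilon^\alpha|a|^{2\gamma}=\kappa\,\varepsilon^\alpha\Big|\frac a2\Big|^{\alpha\gamma+1}\le\kappa\int_a^{a/2}\|Z_r\|^\alpha\,dr\le|Z_a|^2+G(a)\le2\varepsilon^2|a|^{2\gamma}. \tag{5}$$
This contradicts the smallness of $\varepsilon$.

Hence $a>2t\ge s$, and there is a visit $r\in(2t,t]$. Then $Z_r\in \Gamma$, so $Z_t=U(t,r)Z_r\in K_\varepsilon(t)$. ∎

**Lemma 3.** *Let $s_n\to-\infty$ and $|x_n|=o(|s_n|^\gamma)$. There are a tempered complete trajectory $X$ and a subsequence along which $S(t,s_n)x_n\to X_t$ in $H$ for every $t$.*

*Proof.* Put $Z^n_t=U(t,s_n)(x_n-N_{s_n})$, so that $|Z^n_{s_n}|=o(|s_n|^\gamma)$. For every small $\varepsilon$ and every $t\le T_\varepsilon$, Lemma 2 gives $Z^n_t\in K_\varepsilon(t)$ for all large $n$.

Fix one small $\varepsilon$. A diagonal subsequence of $(Z^n)$ converges at each of the times $T_\varepsilon-j$, $j\in\mathbb N$. By (4) it converges at every time, and the limit satisfies $Z_t=U(t,r)Z_r$ for all $r\le t$. Thus $Z$ is a complete solution.

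The sets $K_\varepsilon(t)$ are closed, so $|Z_t|\le2\varepsilon|2t|^\gamma$ for *every* small $\varepsilon$ and all $t\le T_\varepsilon$. Hence $Z$ is tempered. Take $X=Z+N$. ∎

## 5. Proof of the theorem

**(a)** Fix $\omega\in\Omega_0$. Lemma 3 with $x_n=0$ shows that $\mathcal A(t)$ is nonempty. Invariance holds because $X_t=S(t,s)X_s$ for every complete trajectory.

By Lemma 2, $\mathcal A(t)\subset N_t+K_\varepsilon(t)$ for every small $\varepsilon$ and all $t\le T_\varepsilon$. So $\mathcal A$ is tempered.

If a tempered family $D$ were not attracted at time $t$, there would be $s_n\to-\infty$ and $x_n\in D(s_n)$ with $S(t,s_n)x_n$ bounded away from $\mathcal A(t)$. This contradicts Lemma 3.

For compactness, fix $t$. For integers $k>|t|$ put
$$E_k=\{S(t,-n)y:\ n\in\mathbb N,\ n\ge k,\ |y|\le n^\gamma/k\}.$$
These sets have two properties.

1. $\mathcal A(t)\subset E_k$, because a tempered complete trajectory satisfies $|X_{-n}|\le n^\gamma/k$ for large $n$.
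2. Every sequence $y_k\in E_k$ has a subsequence converging to a point of $\mathcal A(t)$, by Lemma 3.

Applied to sequences in $\mathcal A(t)$, they show that $\mathcal A(t)$ is compact.

**(b)** For $x\in H$ we have $\operatorname{dist}(x,\mathcal A(t))=\sup_k\operatorname{dist}(x,E_k)$. Indeed, property 1 gives "$\ge$". For "$\le$", apply property 2 to points $y_k\in E_k$ with $|x-y_k|\le\operatorname{dist}(x,E_k)+1/k$.

Let $(e_j)$ be a dense sequence in the unit ball of $H$. By continuity of $S(t,-n;\omega)$, for $\omega\in\Omega_0$,
$$\operatorname{dist}(x,\mathcal A(t,\omega))=\sup_{k>|t|}\ \inf_{n\ge k}\ \inf_j\ \big|x-S(t,-n;\omega)(n^\gamma e_j/k)\big| . \tag{6}$$
All three indices are integers and $\Omega_0\in\mathcal F$. So (b) follows from the measurability of $\omega\mapsto S(t,s;\omega)y$, which is Lemma 4 below.

**(c)** Fix $h\in\mathbb R$. We have $A(t,\cdot\,;\theta_h\omega)=A(t+h,\cdot\,;\omega)$, and by (S1) the difference $N_t(\theta_h\omega)-N_{t+h}(\omega)$ does not depend on $t$. Thus $X$ is a complete trajectory for $\omega$ if and only if $X_{\cdot+h}$ is one for $\theta_h\omega$.

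Time shifts preserve temperedness, and $\Omega_0$ is $\theta$-invariant. Therefore $\mathcal A(h,\omega)=\mathcal A(0,\theta_h\omega)$ for every $\omega$. ∎

## 6. Measurability of the flow

It remains to check the standard fact that solutions depend measurably on $\omega$. For this, [G] refers to the Galerkin argument in [GLR]. We include a direct proof so that nothing beyond (I) and (II) is assumed.

**Lemma 4.** *If $A$ is measurable, then $\omega\mapsto S(t,s;\omega)x$ is $\mathcal F$-measurable for all $s<t$ and $x\in H$.*

*Proof.* Let $Z=Z(\omega)\in W=W(s,t)$ solve (1) with $Z_s=x-N_s$. For $m\in\mathbb N$, let $Q_m$ be a dense sequence in the ball $\{\|w\|_W\le m\}$. For $w\in Q_m$ and $\phi\in W$, define the residual
$$R_m(w,\phi)=e^{m(t-s)}(w_s-x+N_s,\phi_s)_H+2\int_s^te^{m(t-r)}\big\langle w'_r-A(r,w_r+N_r),\phi_r\big\rangle\,dr .$$
It is linear in $\phi$. By (I) and (A4), $|R_m(w,\phi)|\le M\|\phi\|_W$ with $M=M(m,\omega)$ independent of $w\in Q_m$.

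The right-continuous process $N$ is jointly measurable, so $R_m(w,\phi)$ is measurable in $\omega$ by Fubini's theorem. Hence so is
$$J_m(z)=\sup_{w\in Q_m}R_m(w,z-w),\qquad z\in Q_m .$$

Fix $\omega$ and take $m\ge\max(C,\|Z\|_W)$. By (1), (I) and (A2),
$$R_m(w,w-Z)\ge e^{m(t-s)}|w_s-Z_s|^2+\int_s^t\frac{d}{dr}\Big(e^{m(t-r)}|w_r-Z_r|^2\Big)dr=|w_t-Z_t|^2 .$$
It follows that
$$\tfrac14|z_t-Z_t|^2\le J_m(z)\le M\|z-Z\|_W\qquad\text{for }z\in Q_m. \tag{7}$$
For the upper bound, write $z-w=(z-Z)-(w-Z)$. For the lower bound, write $z-w=(w-Z)+(z+Z-2w)$ and let $w\to(z+Z)/2$ through $Q_m$.

Let $z^m(\omega)$ be the first term $z$ of $Q_m$ with $J_m(z)<1/m$, or $0$ if there is none. This map is measurable. For each $\omega$ and all large $m$, (7) shows that such a term exists and that $|z^m_t-Z_t|^2\le4/m$. Hence $S(t,s;\omega)x=\lim_m z^m_t+N_t$ is measurable. ∎
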